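\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\V{\mathcal V}
\def\N{\mathcal N}
\def\F{\mathcal F}
\def\M{\mathcal M}
\def\Zp{\mathcal Z_p}
\def\C{\mathbb C}
\def\D{\mathbb D}
\def\T{\mathbb T}
\def\bw{\mathbf w}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Sharp Pick theorems on distinguished varieties]{Sharp Nevanlinna-Pick theorems on distinguished varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pick problems on a distinguished variety are governed by the admissible kernels of all ranks. We determine which of these kernels are needed. On every distinguished variety, scalar kernels suffice for scalar data and kernels of rank $r$ suffice for $r\times r$ data. On a connected variety the rank cannot be lowered, unless the variety is a disk, an annulus or two crossing disks, where scalar kernels handle data of every size. For scalar data, and for matrix data outside these three cases, a family of nondegenerate kernels of rank $r$ on a connected variety suffices exactly when it is dense.
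\end{abstract}
\maketitle

\section{Introduction}

Pick's theorem decides an interpolation problem in the disk with one positivity test. Elsewhere a family of tests is the rule. On a multiply connected domain, Abrahamse \cite{Ab} uses a torus of scalar kernels, and Ball \cite{B} treats matrix data using the kernels of flat unitary vector bundles. For bounded analytic functions on the disk with $f'(0)=0$, the corresponding theorems are those of Davidson, Paulsen, Raghupathi and Singh \cite{DPRS} and of Ball, Bolotnikov and ter Horst \cite{BBtH}.

Jury, Knese and McCullough \cite{JKM} brought these examples together in the setting of distinguished varieties. They proved that a scalar problem is solvable if and only if its Pick matrix is positive for every \emph{admissible} kernel. Admissible kernels are matrix-valued, and their theorem places no bound on the size. They announced that scalar kernels suffice ``fairly generally'', and asked how their conditions compare with those of Abrahamse and of Raghupathi \cite{R}.

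Here we prove the scalar statement with no hypothesis on the variety, and extend it to matrix data. We then find the least possible rank, and characterize the families of kernels that suffice.

\subsection{Distinguished varieties}
Let $p\in\C[z,w]$ be square free, of bidegree $(n,m)$, with zero set $\Zp\subset\D^2\cup\T^2\cup(\C\setminus\overline\D)^2$. The associated distinguished variety is $\V=\Zp\cap\D^2$. Put $\partial\V=\Zp\cap\T^2$, and let $\V^\circ$ be the set of smooth points of $\V$. We write $a(z)$ for the coefficient of $w^m$ in $p$, and $x=(z,w)$, $y=(\zeta,\eta)$ for points of $\Zp$. A function on $\V$ is holomorphic if it is locally the restriction of a holomorphic function of two variables. The bounded ones form the algebra $H^\infty(\V)$.

Following \cite{JKM}, an \emph{admissible kernel of rank $\alpha$} is a kernel on $\V$ of the form
\begin{equation}\label{eq:adm}
K(x,y)=\frac{Q(x)Q(y)^*}{1-z\bar\zeta}=\frac{P(x)P(y)^*}{1-w\bar\eta}.
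\end{equation}
Here $Q$ and $P$ are matrix polynomials of sizes $\alpha\times m\alpha$ and $\alpha\times n\alpha$, each has full rank somewhere on every irreducible component of $\Zp$, and the second equality holds on $\Zp\times\Zp$.

Call a kernel $K$ \emph{nondegenerate} if $K(x,x)$ is invertible for all $x\in\V$. Call it \emph{irreducible} if no nontrivial subspace of its Hilbert space $H^2(K)$ reduces both $M_z$ and $M_w$. Its \emph{conjugates} are the kernels $c(x)K(x,y)c(y)^*$ with $c$ pointwise invertible.

\subsection{Main results}
A \emph{$k\times r$ problem} consists of distinct nodes $x_i=(z_i,w_i)\in\V$ and $k\times r$ matrices $\Lambda_i$, $1\le i\le N$. It is \emph{solvable} if some $k\times r$ matrix $F$ over $H^\infty(\V)$ has $\|F\|_\infty\le1$ and $F(x_i)=\Lambda_i$. It \emph{passes} the kernel $K$ if
\[
\big[(I-\Lambda_i\Lambda_j^*)\otimes K(x_i,x_j)\big]_{i,j=1}^N\succeq0 .
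\]
Let $\mathcal D_r$ be the set of $mr\times mr$ rational inner functions $\Phi$ with $\det(wI-\Phi(z))=(p/a)^r$. Let $\Pi_\Phi(x)$ be the orthogonal projection onto $\ker(\Phi(z)^*-\bar wI)$.

\begin{theorem}\label{thm:pick}
For a $k\times r$ problem on any distinguished variety, the following are equivalent.
\begin{itemize}
\item[(i)] It is solvable.
\item[(ii)] It passes every admissible kernel.
\item[(iii)] It passes every nondegenerate admissible kernel of rank $r$.
\item[(iv)] It passes $\Pi_\Phi(x)\Pi_\Phi(y)/(1-z\bar\zeta)$ for every $\Phi\in\mathcal D_r$.
\end{itemize}
In particular, scalar problems are decided by the nonvanishing scalar admissible kernels.
\end{theorem}

For $k=r=1$, the equivalence of (i) and (ii) is the main theorem of \cite{JKM}. When $k<r$, transposing the data replaces $r$ by $k$. Members of $\mathcal D_r$ have degree $nr$, so they are transfer functions of unitary matrices of size $(m+n)r$. Thus (iv) involves only finitely many parameters.

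Interpolation splits over the connected components of $\V$, which are again distinguished varieties. Call a connected $\V$ \emph{exceptional} if it is biholomorphic to the disk, an annulus, or the cross $\{z^2=w^2\}\cap\D^2$.

\begin{theorem}\label{thm:rank}
Let $\V$ be connected.
\begin{itemize}
\item[(i)] If $\V$ is exceptional, a problem of any size is solvable as soon as it passes every nondegenerate scalar admissible kernel.
\item[(ii)] Otherwise, for each $r\ge2$ there is an unsolvable $r\times r$ problem which passes every admissible kernel of rank less than $r$.
\end{itemize}
\end{theorem}

A family $\F$ of admissible kernels is \emph{$r$-sufficient} if every $r\times r$ problem that passes all members of $\F$ is solvable. It is \emph{$r$-sufficient on $\V^\circ$} if this holds for problems with nodes in $\V^\circ$. We say that $\F$ \emph{approximates} $K$ on a set $Y$ if there are $K_j\in\F$ and matrices $c_j(x)$, possibly rectangular, with
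\begin{equation}\label{eq:approx}
c_j(x)K_j(x,y)c_j(y)^*\to K(x,y)\qquad(x,y\in Y).
\end{equation}
On finite sets this relation is transitive. A problem with nodes in $Y$ that passes all of $\F$ then passes $K$.

\begin{theorem}\label{thm:dense}
Let $\V$ be connected, and suppose that $r=1$ or that $\V$ is not exceptional. A family of nondegenerate admissible kernels of rank $r$ is $r$-sufficient if and only if it is dense, in the sense that it approximates every such kernel on every finite subset of $\V$.
\end{theorem}

The two sharpness theorems come from the next result, in which both the variety and the family are arbitrary. Let $\F^\oplus$ denote the finite direct sums of members of $\F$.

\begin{theorem}\label{thm:families}
A family $\F$ of admissible kernels is $r$-sufficient on $\V^\circ$ if and only if $\F^\oplus$ approximates every nondegenerate admissible kernel $K$ of rank $r$ on every finite subset of $\V^\circ$. In that case, if $K$ is irreducible, $\F$ itself approximates $K$ on these sets.
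\end{theorem}

The proofs give no bound on the number of nodes needed to show that a family is insufficient.

\subsection{Earlier work}
Pick theorems indexed by weights or by cyclic subspaces hold in great generality; see Cole, Lewis and Wermer \cite{CLW} and Davidson and Hamilton \cite{DH}. Rank $r$ is known to suffice for $r\times r$ data on planar domains \cite{B}, on the Neil parabola \cite{BBtH}, and for related constrained algebras \cite{DH,DS,BS}. Theorem \ref{thm:pick} follows this pattern, its extra content being that the kernels can be taken admissible. We have not found a proof in print of the statement announced in \cite{JKM}.

Ball and Clancey \cite{BC} and Fedorov and Vinnikov \cite{FV} studied which of Abrahamse's kernels are needed. McCullough and Paulsen \cite{MP} showed that on the annulus his family is minimal and handles matrix data. We claim no novelty for those cases. On the Neil parabola, scalar kernels fail for matrix data of some unspecified size \cite{DPRS}. Davidson and Shamovich \cite{DS} show, through the failure of a predual factorization property, that vector bundles cannot be avoided in constrained matrix interpolation. The main new results here are the exact rank for every size and every variety, and the characterization of sufficient families.

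\subsection{Reader's guide}
Section \ref{sec:ex} contains examples. Sections \ref{sec:fn} and \ref{sec:wt} identify the nondegenerate admissible kernels with kernels of weighted Hardy spaces. Theorem \ref{thm:pick} is proved in Section \ref{sec:pick}, Theorem \ref{thm:families} in Section \ref{sec:fam}, and Theorems \ref{thm:rank} and \ref{thm:dense} in Section \ref{sec:rank}.

\section{Examples}\label{sec:ex}

This section uses Proposition \ref{prop:adm}: up to conjugacy, the nondegenerate admissible kernels are the kernels of the Hardy spaces $H^2(W)$ with rational boundary weight $W$. Nothing later depends on the examples.

\subsection{The Neil parabola}
Parametrize $\{z^3=w^2\}$ by $t\mapsto(t^2,t^3)$. Write a scalar weight as $|O|^2$ with $O$ outer, and put $\sigma=O'(0)/O(0)$. Up to a constant factor, multiplication by $O$ is a unitary from $H^2(W)$ onto $\{g\in H^2:g'(0)=\sigma g(0)\}$, whose kernel is
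\[
\frac{(1+\sigma s)\overline{(1+\sigma t)}}{1+|\sigma|^2}+\frac{s^2\bar t^2}{1-s\bar t}.
\]
Every $\sigma\in\C$ arises from a rational weight: take $O=(1+\sigma t/N)^N$ with $N>|\sigma|$. So Theorem \ref{thm:pick} gives the kernels of \cite{DPRS}, apart from their limit at $\sigma=\infty$. By Theorem \ref{thm:rank}, these already fail for $2\times2$ data, and the rank in \cite{BBtH} is optimal for every size.

\subsection{Smooth varieties}
Let $\V$ be smooth and connected; singular points on $\T^2$ are allowed. Then $\V$ is a finite bordered Riemann surface, and the Cramer's rule argument in Lemma \ref{lem:N} identifies the algebra $\N$ of Section \ref{sec:fn} with its Smirnov class.

Let $\omega$ be the density of a harmonic measure. A scalar weight has the form $W=|O|^2\omega$, where $O$ is outer and automorphic with some character $\chi(W)$. Multiplication by $O$ is a unitary from $H^2(W)$ onto the Hardy space of that character.

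Every character comes from a rational weight. Indeed, $W\mapsto\chi(W)/\chi(1)$ is multiplicative. Real trigonometric polynomials are dense in $L^1$, so the conjugate periods of their harmonic extensions fill out the period space. By the inverse function theorem, the positive trigonometric polynomials near $1$ therefore cover a neighborhood of the identity in the character torus. Their products cover the whole torus.

Thus, up to conjugacy, \emph{the nondegenerate scalar admissible kernels are exactly the character-automorphic kernels of \cite{Ab,R}}. For smooth varieties this answers the question in \cite[Section 2.2]{JKM}.

\section{Analytic functions on $\V$}\label{sec:fn}

For $|z|\le1$ the roots of $p(z,\cdot)$ lie in $\overline\D$, so the coefficients of $p/a$ are bounded there. A zero of $a$ in $\overline\D$ would therefore put a vertical line in $\Zp$, and so there is none. By symmetry $p(z,0)$ has degree $n$, with all its zeros in $\D$. Hence $p(z,0)/a(z)$ is a Blaschke product of degree $n$.

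Put $(\pi_*f)(z)=\sum_{p(z,w)=0}f(z,w)$, and define a measure $\mu$ on $\partial\V$ by $\int f\,d\mu=\int_\T\pi_*f\,|dz|/2\pi$. Let $p_w=\partial p/\partial w$ and
\[
\kappa=z/p_w,\qquad \Delta(z)=\prod_{p(z,w)=0}p_w(z,w).
\]
Since $p$ is square free, $\Delta$ is a nonzero rational function, and it has no poles in $\overline\D$. In particular $\log|p_w|\in L^1(\mu)$. Trigonometric polynomials in $z,w$ are dense in $C(\partial\V)$. Thus every bounded measurable function on $\partial\V$ is the a.e.\ limit of a uniformly bounded sequence of them.

Every holomorphic function on $\V$ can be written uniquely as
\begin{equation}\label{eq:W}
f=\sum_{j=0}^{m-1}f_j(z)w^j,\qquad f_j\text{ holomorphic in }\D.
\end{equation}
Locally in $z$ this is Weierstrass division at each point of the fiber, combined with the Chinese remainder theorem. The local expressions agree because a generic fiber has $m$ points. Let $\N$ be the algebra of those $f$ for which every $f_j$ is in the Smirnov class $N^+$. Its members have boundary values $\mu$-a.e., and are determined by them.

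\begin{lemma}\label{lem:N}
\begin{itemize}
\item[(i)] $H^\infty(\V)=\N\cap L^\infty(\mu)$ isometrically, also for matrices.
\item[(ii)] Let $\theta$ be a polynomial vanishing identically on no component of $\Zp$. If $f$ is holomorphic on $\V$ and $\theta f\in\N$, then $f\in\N$.
\item[(iii)] A function $h\in L^1(\mu)$ annihilates $\C[z,w]$ if and only if $h\in\kappa\N$.
\end{itemize}
\end{lemma}

\begin{proof}
A holomorphic function on $\D$ belongs to $N^+$ if some nonzero rational multiple of it does.

(i) If $f$ is bounded, Cramer's rule for \eqref{eq:W} on a fiber shows that each $\Delta f_j$ is bounded. So $f\in\N$, and its boundary values are bounded by $\|f\|_\infty$. Conversely, let $f\in\N$ with $|f|\le1$ a.e. The power sums $\pi_*(f^k)$ lie in $N^+$ and are bounded by $m$ on $\T$, hence on $\D$. Letting $k\to\infty$ gives $|f|\le1$ on $\V$. For matrices, apply this to $\langle F\gamma,\gamma'\rangle$.

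(ii) Taking a resultant gives a polynomial $\theta'$ such that $\theta\theta'$ agrees on $\Zp$ with a nonzero polynomial $d(z)$. Then $df_j\in N^+$ for each $j$.

(iii) Euler's identity says that $\pi_*(w^j/p_w)$ is $0$ for $j<m-1$ and $1/a$ for $j=m-1$. For larger $j$ it is in $H^\infty(\D)$. So the matrix $[\pi_*(w^{i+j}/p_w)]_{i,j=0}^{m-1}$ is invertible over $H^\infty(\D)$. Write $h=\kappa\sum_{j<m}f_j(z)w^j$ with $f_j$ measurable on $\T$. Now $h$ annihilates the polynomials if and only if $\pi_*(w^ih)\in zN^+$ for all $i\ge0$. By the invertibility, this holds if and only if every $f_j\in N^+$.
\end{proof}

\section{Weights and admissible kernels}\label{sec:wt}

We use one fact from \cite[Lemmas 4.1 and 4.3]{JKM}. For $K$ as in \eqref{eq:adm} there is an $m\alpha\times m\alpha$ rational inner function $\Phi$ with $Q(x)\Phi(z)=wQ(x)$, and over all but finitely many $z\in\D$ the rows of the $m$ matrices $Q(z,w)$ form a basis. It follows that $\Phi\in\mathcal D_\alpha$. It also follows that $h\mapsto Q(x)h(z)$ is a unitary from $H^2\otimes\C^{m\alpha}$ onto $H^2(K)$, which carries $(M_z,M_\Phi)$ to $(M_z,M_w)$.

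A \emph{weight of size $r$} is a measurable, a.e.\ positive definite function $W:\partial\V\to M_r$ with $\log^+\|W^{\pm1}\|\in L^1(\mu)$. Let $L^2(W)$ have the norm $\|f\|_W^2=\int f^*Wf\,d\mu$, and put $H^2(W)=\N^r\cap L^2(W)$. Set
\[
\bw=(I_r\ \ wI_r\ \cdots\ w^{m-1}I_r),\qquad \hat W=\pi_*(\bw^*W\bw).
\]
Since $\log|\Delta|$ is integrable on $\T$, so are $\log^+\|\hat W^{\pm1}\|$. The matrix Szeg\H o theorem \cite[Chapter 6]{RR}, applied after division by a scalar outer factor, gives $\hat W=O^*O$ with the entries of $O^{\pm1}$ in $N^+$. If $\hat W$ is rational then so is $O$, by the matrix Fej\'er-Riesz theorem.

Put $Q_W=\bw O^{-1}$. Then $h\mapsto Q_Wh$ is a unitary from $H^2\otimes\C^{mr}$ onto $H^2(W)$. So $H^2(W)$ has the nondegenerate kernel
\[
K_W(x,y)=\frac{Q_W(x)Q_W(y)^*}{1-z\bar\zeta}.
\]
If $W$ is integrable, $O$ is an outer $H^2$ function, and polynomials are dense in $H^2(W)$. If $U\in GL_r(\N)$, then $K_W$ and $K_{U^*WU}$ are conjugate by $U$.

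Let $C(z)$ be the block companion matrix defined by $w\bw=\bw C(z)$ on $\V$. For $x\in\V$, the left eigenspace of $C(z)$ for the eigenvalue $w$ is the row space of $\bw$. Put $\Phi_W=OCO^{-1}$, so that $Q_W\Phi_W=wQ_W$. As $M_w$ is an isometry, $\Phi_W$ is inner. Moreover:
\begin{equation}\label{eq:eig}
\text{the left $w$-eigenspace of $\Phi_W(z)$ is the row space of $Q_W(x)$.}
\end{equation}

The projections commuting with $M_z$ on $H^2\otimes\C^{mr}$ are constant. Hence $K_W$ is irreducible if and only if no nontrivial orthogonal projection commutes with all $\Phi_W(z)$. The eigenspaces over a generic $z$ span, so this is equivalent to the projections
\begin{equation}\label{eq:Pi}
\Pi_W(x)=Q_W(x)^*\big(Q_W(x)Q_W(x)^*\big)^{-1}Q_W(x),\qquad x\in\V,
\end{equation}
generating $M_{mr}$.

The form $\bw B(z)$ in the next proof appears in Knese's construction of a nonvanishing admissible kernel; see \cite[Section 7]{JKM}.

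\begin{proposition}\label{prop:adm}
Every nondegenerate admissible kernel equals $K_W$ for a rational weight $W$. Conversely, for each rational weight $W$ there is a polynomial $d$ without zeros in $\D$ such that $d(z)K_W(x,y)\overline{d(\zeta)}$ is admissible.
\end{proposition}

\begin{proof}
Let $K$ be nondegenerate and admissible of rank $r$. Write $Q=\bw B(z)$ on $\Zp$, with $B$ rational and without poles in $\overline\D$. Then $CB=B\Phi$. If $B(z)$ were singular at some $z\in\D$, its left kernel would be invariant under $C(z)$ and would contain an eigenvector $\gamma^*\bw$. This gives $\gamma^*Q(x)=0$ at a point of $\V$, contrary to nondegeneracy. So $B^{\pm1}$ have entries in $N^+$.

Put $W=(QQ^*)^{-1}$. By \eqref{eq:adm}, $Q(x)Q(y)^*=0$ for distinct points $x,y$ over the same $z\in\T$. The $m$ matrices $W^{1/2}Q$ over a generic $z\in\T$ therefore stack to a unitary matrix. So $B^*\hat WB=I$, we may take $O=B^{-1}$, and $K=K_W$.

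Now let $W$ be rational of size $r$. Then $\hat W$, $O$ and $\Phi_W$ are rational, and $\det\Phi_W=\det C$ is a Blaschke product of degree $nr$. An orthonormal basis of the orthogonal complement of the range of $M_{\Phi_W}$ gives a rational $mr\times nr$ matrix $R$ with
\[
I-\Phi_W(z)\Phi_W(\zeta)^*=(1-z\bar\zeta)R(z)R(\zeta)^*.
\]
Choose $d$, without zeros in $\D$, to clear the denominators of $O^{-1}$ and $O^{-1}R$. Then $Q=dQ_W$ and $P=dQ_WR$ satisfy \eqref{eq:adm} on $\V\times\V$. Each component of $\Zp$ meets $\D^2$, so the identity extends to $\Zp\times\Zp$. Both $Q$ and, by \eqref{eq:adm}, $P$ have full rank on $\V$.
\end{proof}

\begin{lemma}\label{lem:cont}
If weights $W_j$ converge a.e.\ to a weight $W$, and $\|W_j^{\pm1}\|\le e^g$ with $g\in L^1(\mu)$, then $K_{W_j}\to K_W$ pointwise.
\end{lemma}

\begin{proof}
Replace $g\geq 0$ by $\pi_*g$, and conjugate by a scalar outer function of $z$. We may then assume $e^{-2g}I\le W_j\le I$. By polarization it suffices to show $\|L\|_{W_j}\to\|L\|_W$ for the norms of a functional $L(f)=\sum\gamma_i^*f(x_i)$.

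Polynomials $q$ are dense in $H^2(W)$ and $\|q\|_{W_j}\to\|q\|_W$. Hence $\liminf\|L\|_{W_j}\ge\|L\|_W$.

Conversely, take unit vectors $f_j\in H^2(W_j)$ with $L(f_j)=\|L\|_{W_j}$. Any subsequence has a further subsequence converging weakly in $H^2(e^{-2g}I)$, say to $f$. On a set $E$ where $g$ is bounded and $W_j\to W$ uniformly, weak lower semicontinuity gives $\int_Ef^*Wf\,d\mu\le1$. By Egorov's theorem $\|f\|_W\le1$. Thus $\limsup\|L\|_{W_j}\le\|L\|_W$.
\end{proof}

\begin{lemma}\label{lem:stable}
Let $W,W_j$ be weights of size $r$. Suppose \eqref{eq:approx} holds for $K_j=K_{W_j}$ and $K=K_W$ on a countable dense subset of $\V$. Then, along a subsequence and for suitable $c_j$, it holds on all of $\V$. If $K$ is irreducible, so are the $K_j$ for large $j$ in this subsequence.
\end{lemma}

\begin{proof}
Along a subsequence, $c_jQ_{W_j}$ converges on the dense set. The limit has the same Gram kernel as $Q_W$, so it differs from $Q_W$ by a constant unitary on the right. Absorb this unitary into the spectral factors. Along a further subsequence, $\Phi_{W_j}\to\Phi'$ locally uniformly. Then $Q_W\Phi'=wQ_W$ on a dense set, whence $\Phi'=\Phi_W$.

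Fix $x\in\V$. By \eqref{eq:eig}, every limit point of the $r$-dimensional row spaces of $Q_{W_j}(x)$ is the row space of $Q_W(x)$. So $c_j(x)Q_{W_j}(x)\to Q_W(x)$ for suitable $c_j(x)$. Finally, a limit of nontrivial projections commuting with $\Phi_{W_j}$ is a nontrivial projection commuting with $\Phi_W$.
\end{proof}

\section{Interpolation}\label{sec:pick}

Let $\mathcal W_r$ be the convex cone of $r\times r$ trigonometric polynomials that are positive definite on $\partial\V$. The next proposition is of the type found in \cite{CLW}. The minimax argument is familiar from the Toeplitz corona problem \cite{Am}.

\begin{proposition}\label{prop:minimax}
A $k\times r$ problem which passes $K_W$ for every $W\in\mathcal W_r$ is solvable.
\end{proposition}

\begin{proof}
For $W\in\mathcal W_r$, the space $H^2(W)$ is $H^2(I)$ with an equivalent norm. Let $\mathcal A$ be the affine set of $r\times k$ matrices $G$ with columns in $H^2(I)$ and $G(x_i)=\Lambda_i^t$. Put
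\[
J(G,W)=\int\tr(G^*WG-W)\,d\mu .
\]

Fix $W$, and let $\M$ be the span of the functions $K_W(\cdot,x_i)\gamma$. The hypothesis says that
\[
\gamma'\otimes K_W(\cdot,x_i)\gamma\mapsto\Lambda_i^*\gamma'\otimes K_W(\cdot,x_i)\gamma
\]
defines a contraction from $\C^k\otimes\M$ to $\C^r\otimes\M$. Apply its adjoint to the projection onto $\C^r\otimes\M$ of the constant function $\sum e_l\otimes e_l$, whose squared norm is $\int\tr W\,d\mu$. The $k$ components of the result are the columns of some $G\in\mathcal A$ with $J(G,W)\le0$.

The sets $\{G\in\mathcal A:J(G,W)\le\epsilon\}$, for $W\in\mathcal W_r$ and $\epsilon>0$, are weakly compact. They have the finite intersection property. Otherwise, for some $W_1,\dots,W_s$ and $\epsilon$, the open convex set
\[
\{t\in\mathbb R^s:\text{some $G\in\mathcal A$ has }J(G,W_l)<t_l\text{ for all }l\}
\]
omits $(\epsilon,\dots,\epsilon)$. Separation then gives a convex combination $W$ of the $W_l$ with $J(\cdot,W)\ge\epsilon$ on $\mathcal A$, a contradiction.

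A common point $G$ has $\int\tr\big(W(I-GG^*)\big)d\mu\ge0$ for all $W\in\mathcal W_r$. So $GG^*\le I$ a.e., and $F=G^t$ is a solution by Lemma \ref{lem:N}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pick}]
Let $F=\sum F_j(z)w^j$ be a solution, and let $\Phi\in\mathcal D_\alpha$ for any $\alpha$. Put $\tilde F=\sum F_j\otimes\Phi^j$. For $z\in\T$, the unitary $\Phi(z)$ has roots of $p(z,\cdot)$ as its eigenvalues, so $\|\tilde F\|\le1$ a.e. The entries of $\tilde F$ lie in $N^+$, so $(I-\tilde F(z)\tilde F(\zeta)^*)/(1-z\bar\zeta)$ is a positive kernel. Since
\[
(I\otimes\Pi_\Phi(x))\tilde F(z)=F(x)\otimes\Pi_\Phi(x),
\]
the problem passes the kernel in (iv). An admissible kernel and its function $\Phi$ satisfy $Q=Q\Pi_\Phi$. Thus (i) implies (ii) and (iv), and each of these implies (iii). Propositions \ref{prop:adm} and \ref{prop:minimax} show that (iii) implies (i).
\end{proof}

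\section{Sufficient families}\label{sec:fam}

Call a polynomial $\theta$ \emph{simple} if it has no zeros on $\partial\V$, and its zeros in $\V$ are simple zeros at smooth points. Write $|H|=(H^*H)^{1/2}$. Call a weight $W$ \emph{special} if $W=|H|$ for a bounded function of the form
\begin{equation}\label{eq:H}
H=\kappa G/\theta,\qquad G\in GL_r(\N),\quad\theta\text{ simple}.
\end{equation}
Its \emph{node set} is the zero set of $\theta$ in $\V$. We show first that special weights approximate all weights, and then that a sufficient family must approximate the kernel of each special weight.

\subsection{Density of special weights}
The first lemma, which is trivial for $r=1$, is the key to the matrix case. We solve the problem pointwise using an auxiliary variable $\tau\in\T$, and then replace $\tau$ by a rapidly oscillating inner function. The idea of a fast variable is borrowed from convex integration.

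\begin{lemma}\label{lem:fast}
Let $W_1$ be a weight with $W_1^{\pm1}$ bounded and $\det W_1=1$. There are $A_j,B_j\in GL_r(H^\infty(\V))$, uniformly bounded together with their inverses, such that
\[
(A_j^*)^{-1}|B_jA_j|A_j^{-1}\to W_1\quad\text{a.e.}
\]
\end{lemma}

\begin{proof}
Let $D=\diag(d_1,\dots,d_r)$ with $d_1\ge\dots\ge d_r>0$ and $\det D=1$. For $k<r$, let $R_k$ be the rotation in the coordinate plane $(k,k+1)$ through the angle $\arccos(d_1\cdots d_k)^{-1}$. This makes sense because $d_1\cdots d_k\ge1$. Put $R=R_1\cdots R_{r-1}$.

The factors other than $R_k$ are block diagonal for $\C^k\oplus\C^{r-k}$, with blocks of determinant one. So the $k$th leading principal minor of $R$ is $(d_1\cdots d_k)^{-1}$. Gaussian elimination now gives
\[
R=B_0D^{-1}(A_0^*)^{-1},
\]
where $A_0$ and $B_0$ are unipotent, lower triangular, and continuous in $D$.

Put $Z=\diag(\tau,\dots,\tau^r)$, $A=ZA_0Z^{-1}$ and $B=ZB_0Z^{-1}$. The logarithms of $A$ and $B$ are polynomials in $\tau$ without constant term. For $|\tau|=1$ the matrix $BD^{-1}(A^*)^{-1}=ZRZ^{-1}$ is unitary. Hence $B^*B=DAA^*D$, which gives $|BA|=A^*DA$.

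Diagonalize $W_1(x)$ measurably and apply this construction at each $x$. We obtain bounded measurable matrix functions $\alpha_k,\beta_k$ such that
\[
A=\exp\sum_{k=1}^{r-1}\alpha_k(x)\tau^k,\qquad B=\exp\sum_{k=1}^{r-1}\beta_k(x)\tau^k
\]
satisfy $(A^*)^{-1}|BA|A^{-1}=W_1(x)$ for all $\tau\in\T$. Replace $\alpha_k,\beta_k$ by uniformly bounded trigonometric polynomials converging to them a.e. By uniform continuity, the error in this identity tends to zero for a.e.\ $x$, uniformly in $\tau\in\T$. At the $j$th stage substitute $\tau=(zw)^{N_j}$, with $N_j$ so large that both exponents become polynomials in $z,w$. The resulting $A_j,B_j$ have the required properties.
\end{proof}

\begin{lemma}\label{lem:theta}
Let $Y_0\subset\V^\circ$ be finite. Every positive continuous function $\sigma$ on $\partial\V$ is a uniform limit of moduli of simple polynomials vanishing on $Y_0$.
\end{lemma}

\begin{proof}
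Let $b(z)$ be a polynomial which vanishes on $Y_0$ and has no zeros on $\T$. Let $T$ be a trigonometric polynomial close to $\sigma/|b|$. For large $N$, the function $\theta_0=b(zw)^NT$ is a polynomial with modulus close to $\sigma$, and it has finitely many zeros in $\V$.

Choose a polynomial $q$ with simple zeros at the points of $Y_0$, and nonzero at the other zeros of $\theta_0$ in $\V$ and at the singular points. Consider the critical values of $\theta_0/q$ on $\V^\circ$, its values at the singular points, and its limits at the points of $Y_0$. These form a countable set. For small $t$ outside that set, $\theta_0-tq$ is simple.
\end{proof}

\begin{proposition}\label{prop:special}
Let $W$ be a weight and let $Y_0\subset\V^\circ$ be finite. The kernels of the special weights of the same size whose node sets contain $Y_0$ approximate $K_W$ on $Y_0$.
\end{proposition}

\begin{proof}
Truncate the eigenvalues of $|p_w|W$ and use Lemma \ref{lem:cont}. We may thus assume $|p_w|W=\rho W_1$, where $\rho$ is scalar, $\rho^{\pm1}$ and $W_1^{\pm1}$ are bounded, and $\det W_1=1$.

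Take $A_j,B_j$ from Lemma \ref{lem:fast}. By Lemma \ref{lem:theta} there are simple $\theta_j$, vanishing on $Y_0$ and uniformly bounded above and below in modulus on $\partial\V$, with $|\theta_j|\to1/\rho$ a.e. Let $\phi(z)$ be outer with $|\phi|^2=|\Delta|$. Then
\[
H_j=\kappa\phi^2B_jA_j/\theta_j
\]
is bounded and has the form \eqref{eq:H}. With $U_j=(\phi A_j)^{-1}$ we have $U_j^*|H_j|U_j\to W$ a.e. These weights lie between fixed positive multiples of $I/|p_w|$, so Lemma \ref{lem:cont} applies.
\end{proof}

\subsection{Recovering a kernel from a sufficient family}
The next proof uses duality in the manner of Sarason \cite{S}. Its extreme point step adapts the argument of de Leeuw and Rudin \cite{dLR} for outer functions in $H^1$.

\begin{proposition}\label{prop:recover}
Let $\F$ be $r$-sufficient on $\V^\circ$, and let $W$ be a special weight of size $r$ with node set $Y$. Then $\F^\oplus$ approximates $K_W$ on $Y$. If $K_W$ is irreducible, so does $\F$.
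\end{proposition}

\begin{proof}
Take $H$ as in \eqref{eq:H}. Normalize so that $\int\tr W\,d\mu=1$, and write $H=\Omega^*W$ with $\Omega$ unitary. On $C(\partial\V,M_r)$ the functional
\[
\ell_H(\Psi)=\int\tr(\Psi^tH)\,d\mu
\]
has norm one.

For an admissible $K$, regard $H^2(K)=H^2\otimes\C^{m\alpha}$ as a subspace of $\mathcal L=L^2(\T)\otimes\C^{m\alpha}$. A function $\phi\in C(\partial\V)$ acts on $\mathcal L$ as $\phi(z,\Phi(z))$. Let $P_+$ be the projection onto $H^2(K)$. Then $P_+\bar q=M_q^*P_+$ for $q$ holomorphic near $\overline\D^2$. Let $\M(Y)$ be the span of the functions $K(\cdot,x)\gamma$ with $x\in Y$.

A \emph{test pair} for $K$ consists of $u,v$ in the unit ball of $\mathcal L^r$ with $u_i\in H^2(K)$ and $P_+v_i\in\M(Y)$ for all $i$. It defines the functional $\Psi\mapsto\langle\Psi u,v\rangle$. Let $\mathcal E$ be the set of these functionals as $K$ ranges over $\F$. They have norm at most one and annihilate $\theta M_r(\C[z,w])$. The set $\mathcal E$ is invariant under multiplication by unimodular scalars.

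\smallskip\emph{Step 1: $\ell_H$ lies in the weak-$*$ closed convex hull of $\mathcal E$.}
By the Hahn-Banach theorem, it suffices to prove $|\ell_H(\Psi)|\le\sup_{\ell\in\mathcal E}|\ell(\Psi)|$ for a dense set of $\Psi$. Take $\Psi=F/\beta$, where $F$ is a matrix polynomial and $\beta=b_1(z)b_2(w)$ is a product of finite Blaschke products. We require that the zeros of $\beta$ in $\V$ be simple and form a subset $Y'$ of $\V^\circ\setminus Y$. Such $\Psi$ are dense, since generic small perturbations of the zeros of $z^N$ and $w^N$ give such $b_1$ and $b_2$.

Let $t$ be the supremum over $K\in\F$ of the norm of $M_F^*$ on $\M(Y\cup Y')^r$, and let $t'>t$. Sufficiency gives $F'\in M_r(H^\infty(\V))$ with $\|F'\|_\infty\le t'$ and $F'=F$ on $Y\cup Y'$. By Lemma \ref{lem:N}(ii), $(F-F')/(\beta\theta)\in M_r(\N)$. Lemma \ref{lem:N}(iii) then gives
\[
|\ell_H(\Psi)|=\Big|\int\tr\big((F'/\beta)^tH\big)\,d\mu\Big|\le t'.
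\]

On the other hand, $t$ is the supremum of $|\langle Fu,v'\rangle|$ over $K\in\F$ and $u,v'$ in the unit balls of $H^2(K)^r$ and $\M(Y\cup Y')^r$. We have $\langle Fu,v'\rangle=\langle\Psi u,\bar\beta v'\rangle$. Moreover $(u,\bar\beta v')$ is a test pair, because $M_\beta^*$ kills the kernel functions at $Y'$. This proves the inequality.

\smallskip\emph{Step 2: there are test pairs $(u^j,v^j)$, for kernels $K_j\in\F^\oplus$, whose functionals converge weak-$*$ to $\ell_H$. If $K_W$ is irreducible, we may take $K_j\in\F$.}
A convex combination of members of $\mathcal E$ comes from a test pair for a direct sum, and the weak-$*$ topology on the unit ball is metrizable. This proves the first claim. By Milman's converse to the Krein-Milman theorem, the second follows if $\ell_H$ is an extreme point of the unit ball of the annihilator of $\theta M_r(\C[z,w])$.

Suppose $\ell_H$ is the average of two elements of that ball. Since $\|\ell_H\|=1$, both have norm one and neither has a singular part. Their densities $H_1,H_2$ lie in $\kappa\theta^{-1}M_r(\N)$, by Lemma \ref{lem:N}(iii). The numbers $\re\int\tr(\Omega H_i)\,d\mu$ are at most $1$ and have average $1$. Equality in the trace inequality forces $\Omega H_i\ge0$ a.e.

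Now $X=H^{-1}H_1$ belongs to $M_r(\N)$, and $WX=\Omega H_1$ satisfies $0\le WX\le2W$. So multiplication by $X$ is a bounded positive operator on $H^2(W)$ commuting with $M_z$ and $M_w$. By irreducibility $X$ is a constant scalar, and comparing norms gives $H_1=H$.

\smallskip\emph{Step 3: convergence of Gram measures.}
List the $2r$ components of $(u^j,v^j)$ as $\xi_1,\dots,\xi_{2r}$. Define a positive matrix measure $\Sigma_j$ on $\partial\V$ by $\int\phi\,d(\Sigma_j)_{ik}=\langle\phi\xi_k,\xi_i\rangle$. Its total trace is at most $2$, and its lower left block tends weak-$*$ to $H\,d\mu$.

Let $S',S''$ be the densities of the absolutely continuous parts of the diagonal blocks of a weak-$*$ limit point. Then
\[
\begin{pmatrix}S'&W\\W&\Omega S''\Omega^*\end{pmatrix}\ge0\quad\text{a.e.}
\]
Testing on vectors $(\gamma,-\gamma)$ gives $S'+\Omega S''\Omega^*\ge2W$. The bound on the total trace forces equality, and rules out a singular part. So the vectors $(\gamma,-\gamma)$ are null vectors, and $S'=\Omega S''\Omega^*=W$. Therefore $\Sigma_j$ converges weak-$*$ to the corresponding Gram measure of the vectors
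\[
u_i=e_i,\qquad v_i=\Omega e_i\qquad\text{in }L^2(W).
\]

\smallskip\emph{Step 4: convergence of kernels.}
For $q\in\C[z,w]^r$ put $u[q]=\sum q_iu_i$ and $v[q]=\sum\bar q_iv_i$, and define $u^j[q]$ and $v^j[q]$ in the same way. By Step 3, inner products among the latter vectors converge to those among the former. We also write $P_+$ for the projection of $L^2(W)$ onto $H^2(W)$.

For $f\in L^2(W)$ we have $\langle f,v[q]\rangle=\int q^tHf\,d\mu$. Lemma \ref{lem:N}(iii) and \eqref{eq:H} show that $f$ is orthogonal to all $v[\theta q]$ if and only if $f\in\N^r$. So the $v[\theta q]$ are dense in $H^2(W)^\perp$. Also, the $u[q]$ are dense in $H^2(W)$, since $W$ is bounded.

For each $j$, we have $u^j[q']\in H^2(K_j)$ and $v^j[\theta q']\perp H^2(K_j)$. Hence
\begin{gather*}
|\langle u^j[q'],v^j[q]\rangle|\le\|u^j[q']\|\,\|P_+v^j[q]\|,\\
\|P_+v^j[q]\|\le\|v^j[q]-v^j[\theta q']\|.
\end{gather*}
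Let $j\to\infty$ and then optimize over $q'$ in each inequality. This gives $\|P_+v^j[q]\|\to\|P_+v[q]\|$. By polarization,
\begin{equation}\label{eq:gram}
\langle P_+v^j[q],P_+v^j[q']\rangle\to\langle P_+v[q],P_+v[q']\rangle .
\end{equation}

By Lemma \ref{lem:N} again, $f\in H^2(W)$ is orthogonal to all $v[q]$ if and only if $f\in\theta\N^r$, that is, if and only if $f$ vanishes on $Y$. So the vectors $P_+v[q]$ make up exactly the span of the kernel functions of $K_W$ at $Y$.

For $x\in Y$ and $1\le i\le r$, choose $q$ with $P_+v[q]=K_W(\cdot,x)e_i$. Multiply $q$ by a scalar polynomial equal to $1$ at $x$ and $0$ on the rest of $Y$. This leaves $P_+v[q]$ unchanged, and puts $P_+v^j[q]$ in the range of $K_j(\cdot,x)$. Write $P_+v^j[q]=K_j(\cdot,x)c_j(x)^*e_i$. Then \eqref{eq:gram} is \eqref{eq:approx}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:families}]
The approximation property implies sufficiency by Theorem \ref{thm:pick}. Conversely, let $\F$ be $r$-sufficient on $\V^\circ$. We prove the conclusions for $K_W$ with $W$ \emph{any} weight of size $r$; this is enough by Proposition \ref{prop:adm}. Propositions \ref{prop:special} and \ref{prop:recover} show that $\F^\oplus$ approximates $K_W$ on each finite $Y_0\subset\V^\circ$.

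Suppose $K_W$ is irreducible. Take increasing finite sets $Y_j\subset\V^\circ$ which contain $Y_0$ and have dense union. Choose special weights $W_j$, with node sets containing $Y_j$, so that the error in \eqref{eq:approx} on $Y_j$ is less than $1/j$. By Lemma \ref{lem:stable}, infinitely many $K_{W_j}$ are irreducible. The family $\F$ approximates each of these on $Y_0$, and hence approximates $K_W$ there.
\end{proof}

\section{Rank and density}\label{sec:rank}

Throughout this section $\V$ is connected. Its normalization $S$ is a finite union of finite bordered Riemann surfaces; see \cite[Section 6]{JKM}. The map $(z,w)\mapsto(1/\bar z,1/\bar w)$ lifts to an antiholomorphic involution of the normalization of the complete curve, with fixed set $\{|z|=1\}=\partial S$. So $\partial S$ is an analytic curve, along which $z$ is unramified. Consequently, harmonic measure for $s\in S$ has a density $\omega_s$ with respect to $\mu$ which is bounded above and below on the boundary of the component containing $s$, and is zero elsewhere.

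\begin{lemma}\label{lem:two}
If $\V$ is not exceptional, there are linearly independent real functions $\nu_1,\nu_2\in L^\infty(\mu)$ which annihilate $\C[z,w]$.
\end{lemma}

\begin{proof}
Let $S$ have $c$ components and first Betti number $g$. The holomorphic functions on $\V$ form a subspace of finite codimension $\delta$ in those on $S$. Its annihilator $L$ consists of combinations of values and derivatives at points over the singular set. Since $\V$ is connected, the only locally constant functions on $S$ that descend to $\V$ are the constants. Thus $\delta\ge c-1$.

Consider the $\lambda\in L$ whose real part vanishes on all imaginary locally constant functions. As $\lambda(1)=0$, these form a real space of dimension at least $2\delta-(c-1)$. For such $\lambda$, and $f$ holomorphic near $\overline S$, the map $\re f\mapsto\re\lambda(f)$ is well defined. It is bounded in the $L^1(\mu)$ norm by the Poisson formula, and it is nonzero if $\lambda\neq0$. Extend it to real $L^1(\mu)$.

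The conjugate periods of harmonic extensions give $g$ further bounded functionals on real $L^1(\mu)$, which vanish on every such $\re f$. They are independent, because an open Riemann surface carries holomorphic differentials with arbitrary periods (Behnke and Stein; see \cite[Section 28]{Fo}).

So the real functions in $L^\infty(\mu)$ annihilating $\C[z,w]$ form a space of dimension at least
\[
g+2(\delta-c+1)+(c-1).
\]
Suppose this number is at most one. One possibility is $c=1$, $\delta=0$, $g\le1$, and then $\V=S$ is a disk or an annulus. The other is $c=2$, $\delta=1$, $g=0$. Then $S$ is a pair of disks, and by connectedness the single condition has the form $f(s_1)=f(s_2)$, with one point in each disk. So $\V$ is the cross.
\end{proof}

\begin{proposition}\label{prop:irr}
Suppose $r=1$ or $\V$ is not exceptional. Then irreducible kernels $K_W$ of size $r$ exist, and they approximate every $K_{W'}$ of size $r$ on every finite subset of $\V$.
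\end{proposition}

\begin{proof}
Let $r=1$. A projection commuting with every $\Pi_W(x)$ acts on the range of $\Pi_W(x)$ as $0$ or $1$. This value is continuous in $x$, hence constant, and the ranges span. So every $K_W$ is irreducible.

Now let $\V$ be nonexceptional, and fix $x_0\in\V$. We first find a density $\omega$, bounded above and below, with $\int q\omega\,d\mu=q(x_0)$ for all polynomials $q$. Start with harmonic measure at a point over $x_0$. If $s,s'$ lie over the same point of $\V$, then $\omega_s-\omega_{s'}$ annihilates the polynomials. Adding a small multiple of it spreads strict positivity from the component of $s'$ to that of $s$. By connectedness, finitely many such steps produce $\omega$.

Choose Hermitian $T_1,T_2\in M_r$ whose joint commutant is scalar. For small $\epsilon>0$ put
\[
W=\omega I+\epsilon(\nu_1T_1+\nu_2T_2).
\]
Then $W^{\pm1}$ are bounded, and $\int qW\,d\mu=q(x_0)I$ for polynomials $q$. As polynomials are dense in $H^2(W)$, the joint eigenspace of $(M_z^*,M_w^*)$ at $\overline{x_0}$ consists of the constant vectors.

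A reducing projection preserves this eigenspace. It therefore acts on polynomials as a constant matrix $X$, and self-adjointness gives $WX=X^*W$ a.e. The functions $\omega,\nu_1,\nu_2$ are linearly independent, so $X$ is Hermitian and commutes with $T_1$ and $T_2$. Thus $X$ is scalar, and $K_W$ is irreducible.

For the approximation, Lemma \ref{lem:cont} lets us assume that $W'$ and its inverse are bounded. Put $W_t=(1-t)W'+tW$ for $0\le t\le1$. The inner product of $H^2(W_t)$ is given on $H^2(I)$ by an invertible operator depending affinely on $t$. So $K_{W_t}(x,y)$ is real analytic in $t$. By \eqref{eq:Pi}, so is the trace of any word in the projections $\Pi_{W_t}(x)$.

Choose words forming a basis of $M_{mr}$ at $t=1$. Their Gram determinant in the trace inner product is analytic in $t$ and not identically zero. Hence $K_{W_t}$ is irreducible for all small $t>0$, and it tends to $K_{W'}$ as $t\to0$.
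\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
(ii) Suppose the admissible kernels of rank less than $r$ were $r$-sufficient on $\V^\circ$. By the proof of Theorem \ref{thm:families}, they would approximate an irreducible $K_W$ of size $r$ at a point $x\in\V^\circ$. The invertible $r\times r$ matrix $K_W(x,x)$ would then be a limit of matrices of rank less than $r$, which is impossible.

(i) We claim that each $W\in\mathcal W_r$ has the form $U^*DU$, where $U\in GL_r(H^\infty(\V))$ and $D$ is diagonal with $D^{\pm1}$ bounded. On the disk this is spectral factorization.

On an annulus with coordinate $t$ we use the classical argument for bundle shifts \cite{AD}. Lift $W$ to the universal covering disk and factor it as $O^*O$, with $O^{\pm1}$ bounded. By uniqueness, the generator of the covering group multiplies $O$ on the left by a constant unitary. After a change of basis this unitary is $\diag(e^{2\pi i\sigma_k})$. Take $U=\diag(t^{-\sigma_k})O$ and $D=\diag(|t|^{2\sigma_k})$.

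On the cross, let the two disks meet at their centers, and factor $W$ as $O_1^*O_1$ and $O_2^*O_2$ on the two circles. Take a singular value decomposition $O_1(0)O_2(0)^{-1}=\Omega_1^*T\Omega_2$. The functions $\Omega_1O_1$ and $T\Omega_2O_2$ agree at the centers, so together they define $U\in GL_r(H^\infty(\V))$. Take $D=I$ on the first circle and $D=T^{-2}$ on the second.

In each case $K_W$ is conjugate to a direct sum of scalar kernels. By Lemma \ref{lem:cont}, each summand is a pointwise limit of kernels of weights in $\mathcal W_1$. Propositions \ref{prop:adm} and \ref{prop:minimax} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
A dense family is $r$-sufficient by Theorem \ref{thm:pick}. Conversely, let $\F$ be $r$-sufficient, and let $K_W$ be irreducible of size $r$. By the proof of Theorem \ref{thm:families} and a diagonal argument, $\F$ approximates $K_W$ on a countable dense subset of $\V^\circ$. The members of $\F$ are kernels of weights of size $r$, by Proposition \ref{prop:adm}. So Lemma \ref{lem:stable} extends the approximation to all of $\V$. Proposition \ref{prop:irr} now shows that $\F$ is dense.
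\end{proof}

\end{document}
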